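% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=1200
\NoRunningHeads
\NoBlackBoxes
\def\stmin{\smallsetminus}
\def\Int{\operatorname{Int}}
\def\Real{\operatorname{Re}}
\def\R{\Bbb R}
\def\Z{\Bbb Z}
\def\C{\Bbb C}
\def\CP{\Bbb C\roman P^2}

\topmatter
\title
Knotting of plane curves along the Clifford torus
\endtitle
\abstract
Finashin proved that in each even degree $2k\ge6$ infinitely many smoothly
distinct surfaces in $\CP$ have the genus, the homology class and the
complement group of a non-singular algebraic curve. This note gives a short
proof. The surfaces come from knot surgery on the torus $|x|=|y|=1$ in the
complement of the curve $cx^2y^2+x^{2k}+y^{2k}+1=0$. One explicit disc shows
that the fundamental group does not change. One period integral shows that the
Seiberg--Witten invariant of the double covering does.
\endabstract
\endtopmatter

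\document

\head 1. Introduction \endhead

This note gives a new proof of Finashin's answer \cite{F1} to Problem 4.110
of \cite{K}.

\proclaim{1.1. Theorem}
Let $k\ge3$. There is an infinite family of smooth closed oriented surfaces
$F\subset\CP$ of genus $(k-1)(2k-1)$, with $[F]=2k\in H_2(\CP)=\Z$ and
$\pi_1(\CP\stmin F)\cong\Z/2k$, such that no diffeomorphism of $\CP$ takes
one member of the family to another.
\endproclaim

Put $d=2k$, and let $A\subset\CP$ be the projective curve defined by
$$
f(x,y)=cx^2y^2+x^d+y^d+1 .
$$
It is non-singular for $c=0$, hence for all but finitely many $c$. Fix a real
$c>3$ for which it is non-singular. On the Clifford torus $T=\{|x|=|y|=1\}$
we have $|f/(x^2y^2)-c|\le3$. So for a small $\delta\in(0,\frac12)$,
$$
\Real\frac{f}{x^2y^2}>0\quad\text{on}\quad
N=\{(|x|-1)^2+(|y|-1)^2\le2\delta^2\}. \tag1
$$
In particular, the tubular neighborhood $N$ of $T$ misses $A$.

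Let $H=(0,\infty)\times\C\cong\R^3$, and identify $(\C\stmin0)\times\C$ with
$S^1\times H$ by $(x,y)\mapsto(x/|x|,(|x|,y))$. Then $N=S^1\times V$, where
$V\subset H$ is a solid torus around the round circle $\{1\}\times S^1$.
Put $r=1-\delta$ and consider on $\partial N$ the loops
$$
\alpha(\theta)=(re^{i\theta},r),\qquad \beta(\theta)=(r,re^{i\theta}).
$$
The loop $\alpha$ is the factor $S^1$, and $\beta$ is the preferred longitude
of $V$. Let $m$ be the meridian of $V$ through their base point.

For a knot $K\subset S^3$, let $E_K$ be its exterior, with meridian $\mu$ and
preferred longitude $\lambda$. Replace $V$ by $E_K$, matching $\mu$ with
$\beta$ and $\lambda$ with $m$ (the direction of $\lambda$ is chosen so that
the orientations of the pieces agree). Multiplying by $S^1$ gives a manifold
$$
X_K=(\CP\stmin\Int N)\cup(S^1\times E_K),
$$
which still contains $A$ and the line at infinity.

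\proclaim{1.2. Proposition}
There is a diffeomorphism $\phi\:X_K\to\CP$ which is the identity near the
line at infinity.
\endproclaim

Put $F_K=\phi(A)$. This surface has the genus of $A$, which is
$\frac12(d-1)(d-2)=(k-1)(2k-1)$. It coincides with $A$ near a line, so it
represents the class $d$.

\proclaim{1.3. Proposition}
The group $\pi_1(\CP\stmin F_K)\cong\pi_1(X_K\stmin A)$ is $\Z/d$ for every
knot $K$.
\endproclaim

As in \cite{F1}, the surfaces will be told apart by their branched double
coverings. Let $p\:Y\to\CP$ be the double covering branched along $A$. It is
a smooth projective surface with affine equation $w^2=f(x,y)$.

\proclaim{1.4. Proposition}
The surface $Y$ is simply connected and $b_2^+(Y)>1$. The preimage
$p^{-1}(N)$ consists of two disjoint copies of $N$, and their core tori
$T_1,T_2$ have infinite order in $H_2(Y)$.
\endproclaim

Knotting a surface by knot surgery on a torus in its complement is an idea of
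Fintushel and Stern \cite{FS2}, who used rim tori; more general tori are
considered in \cite{KR1}. Finashin knots a real curve along an annulus
membrane. His proof needs the fundamental group of the complement of the curve
and the membrane, which comes from the topology of real $L$-curves. It also
needs an analysis of the covering over a region that meets the branch locus,
and a pair of vanishing cycles. Kim's twist rim surgery \cite{Ki}, \cite{KR2}
has an easy fundamental group calculation, and the trick of making a meridian
central, used below for Proposition 1.3, is taken from there. Those surfaces,
however, are distinguished after $d^2$ blow-ups by a relative invariant defined
through monopole Floer homology (see the addendum to \cite{FS2}), whose
non-vanishing requires a symplectic sum and a further gluing theorem.

The simplification here comes from the choice of $T$ and $f$. With this choice
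the three propositions reduce to a few lines in coordinates, and we need only
the following two standard facts about invariants of closed manifolds.

Let $Z$ be a smooth closed oriented $4$-manifold with $H_1(Z)=0$ and
$b_2^+(Z)>1$. Its Seiberg--Witten invariant $SW_Z$ is an element, defined up to
sign, of the group ring of the free abelian group $H_2(Z)$. The largest absolute
value $\|Z\|$ of its coefficients depends only on the oriented diffeomorphism
type of $Z$.
\roster
\item"(a)" If $Z$ is a K\"ahler surface, then $SW_Z\ne0$ (\cite{W}, \cite{T1}).
\item"(b)" Let $S\subset Z$ be a torus with trivial normal bundle whose class
has infinite order. Let $Z_K$ be obtained by knot surgery on $S$, that is, by
replacing a tubular neighborhood of $S$ with $S^1\times E_K$ so that $\lambda$
is matched with the normal circle of $S$. Then
$$
SW_{Z_K}=\pm SW_Z\cdot\Delta_K(t),\qquad t=\exp(2[S]),
$$
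where $\Delta_K$ is the symmetrized Alexander polynomial.
\endroster
In (b), the homology of $Z_K$ is identified with that of $Z$ by the degree one
map which collapses $E_K$ onto a solid torus and is the identity outside the
surgery region. The formula is due to Fintushel and Stern \cite{FS1} for tori
in a cusp neighborhood. The form stated here, without that hypothesis, comes
from \cite{T2} and \cite{MT}; see \cite{N, \S\S3--4}.

\demo{Proof of Theorem 1.1}
Replace each of the two copies of $N$ in $Y$ by $S^1\times E_K$, with the same
gluing as in $X_K$. The result $Y(K)$ is a double covering of $X_K$ branched
along $A$, or equivalently of $\CP$ branched along $F_K$. By Proposition 1.3,
the complement of $F_K$ has only one connected double covering. Also, every
diffeomorphism of $\CP$ preserves orientation. Hence the oriented diffeomorphism
type of $Y(K)$, and with it the number $\|Y(K)\|$, is an invariant of the pair
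$(\CP,F_K)$.

By Proposition 1.4 we may apply (b) to $T_1$. This surgery changes neither the
homology, nor the intersection form, nor the class of $T_2$, so we may then
apply (b) to $T_2$. Thus
$$
SW_{Y(K)}=\pm SW_Y\cdot\Delta_K(t_1)\Delta_K(t_2),\qquad
t_j=\exp(2[T_j])\ne1 .
$$
Order $H_2(Y)$ lexicographically with respect to some basis, so that leading
coefficients multiply in its group ring. By (a), $SW_Y$ has a leading
coefficient $a\ne0$. For $n\ge1$ let $K_n$ be the twist knot with
$\Delta_{K_n}(t)=nt-(2n-1)+nt^{-1}$. The leading coefficient of $SW_{Y(K_n)}$
is $\pm an^2$, so $\|Y(K_n)\|\ge n^2$. Therefore the pairs $(\CP,F_{K_n})$
represent infinitely many diffeomorphism types, and we take one surface of each
type. Their genus, class and group are as required by Propositions 1.2 and 1.3.
\qed
\enddemo

\head 2. Invariance of the plane and of the fundamental group \endhead

\demo{Proof of Proposition 1.2}
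Write $S^3=H\cup\{\infty\}$. Since $V$ is unknotted, $S^3\stmin\Int V$ is a
solid torus whose meridian is $\beta$. It is attached to $E_K$ with $\beta$
going to $\mu$, so $(S^3\stmin\Int V)\cup E_K$ is again a $3$-sphere. Any two
orientation-preserving embeddings of a $3$-ball in $S^3$ are ambient isotopic.
Hence there is a diffeomorphism from this sphere to $S^3$ which is the identity
on a small ball around $\infty$. It restricts to a diffeomorphism
$$
(H\stmin\Int V)\cup E_K\to H
$$
which is the identity outside a compact set. Multiply it by the identity of
$S^1$, and extend it by the identity over $\CP\stmin(S^1\times H)$, which is the
union of the line $x=0$ and the line at infinity.
\qed
\enddemo

We use Zariski's classical theorem \cite{Z}: the complement of a non-singular
plane curve of degree $d$ has fundamental group $\Z/d$, generated by a meridian
of the curve.

\demo{Proof of Proposition 1.3}
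Put $W=\CP\stmin(A\cup\Int N)$ and consider the disc
$$
D=\{(x,\bar x)\,:\,|x|\le r\}.
$$
It misses $\Int N$, because $2(|x|-1)^2\ge2\delta^2$ for $|x|\le r$. It misses
$A$, because for $|x|\le1$
$$
f(x,\bar x)=c|x|^4+2\Real(x^d)+1\ge(c-2)|x|^4+1>0 .
$$
Its boundary represents $\alpha\beta^{-1}$ in the torus
$\{|x|=|y|=r\}\subset\partial N$. Hence $\alpha=\beta$ in $\pi_1(W)$.

By van Kampen's theorem, $G=\pi_1(X_K\stmin A)$ is the pushout of
$$
\pi_1(W)\longleftarrow\pi_1(\partial N)\longrightarrow
\langle\alpha\rangle\times\pi_1(E_K).
$$
In $G$ we have $\mu=\beta=\alpha$, so $\mu$ commutes with the image of
$\pi_1(E_K)$. A knot group is generated by conjugates of its meridian, so this
image is cyclic. Therefore the pushout does not change when $\pi_1(E_K)$ is
replaced by its abelianization $\langle\mu\rangle$. The right-hand arrow then
sends $\alpha,\beta$ to a basis of $\Z^2$ and kills $m$. This is the inclusion
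homomorphism $\pi_1(\partial N)\to\pi_1(N)$, and so
$G\cong\pi_1(W\cup N)=\pi_1(\CP\stmin A)\cong\Z/d$.
\qed
\enddemo

\head 3. The two tori in the double plane \endhead

\demo{Proof of Proposition 1.4}
By Zariski's theorem, the index two subgroup $\pi_1(Y\stmin p^{-1}(A))$ of
$\pi_1(\CP\stmin A)$ is generated by the square of a meridian of $A$. This loop
lifts to a meridian of $p^{-1}(A)$, so $\pi_1(Y)=1$.

Next we check that
$$
\Omega=\frac{dx\wedge dy}{w}
$$
is a holomorphic $2$-form on $Y$. On the affine part, the equation $w^2=f$ gives
$\Omega=2\,dw\wedge dy/f_x=2\,dx\wedge dw/f_y$, and $w,f_x,f_y$ have no common
zero since $A$ is non-singular. In the chart at infinity given by $x=1/u$,
$y=v/u$, $w=w'/u^k$, we have
$$
\Omega=-u^{k-3}\,\frac{du\wedge dv}{w'},\qquad (w')^2=u^df(1/u,v/u).
$$
This is holomorphic by the same argument, because $k\ge3$. The remaining chart
is obtained by exchanging $x$ and $y$. Thus $p_g(Y)\ge1$ and
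$b_2^+(Y)=2p_g(Y)+1\ge3$.

By (1), the function $f/(x^2y^2)$ has on $N$ a smooth square root $h$ with
$\Real h>0$. So $p^{-1}(N)$ is the disjoint union of the two graphs
$w=\pm xyh$ over $N$. Parametrizing $T$ by $x=e^{i\theta}$, $y=e^{i\psi}$, we
find
$$
\int_{T_j}\Omega=\pm\int_0^{2\pi}\!\!\int_0^{2\pi}
\frac{d\theta\,d\psi}{h(e^{i\theta},e^{i\psi})}\ne0,
$$
since $\Real(1/h)>0$. A holomorphic $2$-form on a complex surface is closed, so
$[T_j]\ne0$ in $H_2(Y;\C)$ for $j=1,2$.
\qed
\enddemo

\remark{Remarks}
\roster
\item The dominant monomial $x^2y^2$ does three jobs. Its exponents are equal,
which gives the disc $D$. They are even, which splits the covering over $N$.
Finally, $(2,2)$ is interior to the Newton triangle of $f$ exactly when $k\ge3$,
which makes $\Omega$ holomorphic. The link between interior lattice points,
holomorphic forms and homologically essential tori is well known in toric
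geometry; compare \cite{M}.
\item The argument uses the evenness of $d$ and the inequality $d\ge6$, which
are the hypotheses of Theorem 1.1. The corresponding statement is also known for
all $d\ge5$ by \cite{F2}, and for all $d\ge3$ by \cite{Ki}. Those extensions are
not reproved here.
\endroster
\endremark

\Refs
\widestnumber\key{KR2}

\ref\key F1 \by S. Finashin
\paper Knotting of algebraic curves in $\CP$
\jour Topology \vol 41 \yr 2002 \pages 47--55
\finalinfo arXiv:math/9907108 \endref

\ref\key F2 \by S. Finashin
\paper Knotting of algebraic curves in complex surfaces
\paperinfo arXiv:math/0011227 \endref

\ref\key FS1 \by R. Fintushel and R. Stern
\paper Knots, links, and $4$-manifolds
\jour Invent. Math. \vol 134 \yr 1998 \pages 363--400 \endref

\ref\key FS2 \by R. Fintushel and R. Stern
\paper Surfaces in $4$-manifolds
\jour Math. Res. Lett. \vol 4 \yr 1997 \pages 907--914
\finalinfo Addendum, arXiv:math/0511707 \endref

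\ref\key Ki \by H. J. Kim
\paper Modifying surfaces in $4$-manifolds by twist spinning
\jour Geom. Topol. \vol 10 \yr 2006 \pages 27--56 \endref

\ref\key KR1 \by H. J. Kim and D. Ruberman
\paper Topological triviality of smoothly knotted surfaces in $4$-manifolds
\jour Trans. Amer. Math. Soc. \vol 360 \yr 2008 \pages 5869--5881 \endref

\ref\key KR2 \by H. J. Kim and D. Ruberman
\paper Smooth surfaces with non-simply-connected complements
\jour Algebr. Geom. Topol. \vol 8 \yr 2008 \pages 2263--2287 \endref

\ref\key K \by R. Kirby
\paper Problems in low-dimensional topology
\inbook Geometric Topology (Athens, GA, 1993)
\publ Amer. Math. Soc. \yr 1997 \endref

\ref\key MT \by G. Meng and C. H. Taubes
\paper $\underline{SW}=$ Milnor torsion
\jour Math. Res. Lett. \vol 3 \yr 1996 \pages 661--674 \endref

\ref\key M \by G. Mikhalkin
\paper Decomposition into pairs-of-pants for complex algebraic hypersurfaces
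\jour Topology \vol 43 \yr 2004 \pages 1035--1065 \endref

\ref\key N \by Y. Ni
\paper Fintushel--Stern knot surgery in torus bundles
\jour J. Topol. \vol 10 \yr 2017
\finalinfo arXiv:1510.07715 \endref

\ref\key T1 \by C. H. Taubes
\paper The Seiberg--Witten invariants and symplectic forms
\jour Math. Res. Lett. \vol 1 \yr 1994 \pages 809--822 \endref

\ref\key T2 \by C. H. Taubes
\paper The Seiberg--Witten invariants and $4$-manifolds with essential tori
\jour Geom. Topol. \vol 5 \yr 2001 \pages 441--519 \endref

\ref\key W \by E. Witten
\paper Monopoles and four-manifolds
\jour Math. Res. Lett. \vol 1 \yr 1994 \pages 769--796 \endref

\ref\key Z \by O. Zariski
\paper On the problem of existence of algebraic functions of two variables
possessing a given branch curve
\jour Amer. J. Math. \vol 51 \yr 1929 \pages 305--328 \endref

\endRefs

\enddocument
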